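# A short proof of the semiclassical limit of nonlinear quantum scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carles showed that the scattering operator of the semiclassical cubic Schrödinger equation on $\mathbb R^3$ maps a coherent state to a coherent state, up to $O(\sqrt\varepsilon)$ in $L^2$. We prove this estimate using the conservation laws and one Strichartz inequality for the *free* group. The proof also weakens the hypotheses. The potential may be any smooth short-range potential, with no restriction on its attractive part, and the profile need only lie in $\Sigma^3$ instead of $\Sigma^7$.

## 1. Introduction

### Setting

Write $\langle x\rangle=(1+|x|^2)^{1/2}$, $U(t)=e^{it\Delta/2}$ and $F(f)=|f|^2f$. The $L^r(\mathbb R^3)$ norm is $\|\cdot\|_r$, and $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$. Let $\Sigma^k=\{f\in H^k:|x|^kf\in L^2\}$. We study
$$
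i\varepsilon\partial_t\psi+\tfrac{\varepsilon^2}{2}\Delta\psi=V\psi+\varepsilon^{5/2}F(\psi),\qquad x\in\mathbb R^3,\quad 0<\varepsilon\le1. \tag{1}
$$
The potential is real and smooth, and for some $\mu>1$,
$$
|\partial^\alpha V(x)|\le C_\alpha\langle x\rangle^{-\mu-|\alpha|}. \tag{2}
$$
Fix a classical scattering trajectory, that is, a solution of $\dot q=p$, $\dot p=-\nabla V(q)$ with
$$
|q(t)-q^\pm-tp^\pm|+|p(t)-p^\pm|\to0\quad(t\to\pm\infty),\qquad p^\pm\ne0. \tag{3}
$$
Then $\langle q(t)\rangle\ge2\kappa\langle t\rangle$ for some $\kappa>0$. Hence $p-p^\pm=O(|t|^{-\mu})$ and $q-tp\to q^\pm$. Put
$$
\delta(t)=\int_{-\infty}^t\Big(\tfrac12q\cdot\nabla V(q)-V(q)\Big),\qquad \delta^+=\delta(+\infty).
$$
This is the phase $\delta$ of [C]: both have the same derivative and vanish at $-\infty$.

Coherent states are defined by
$$
T_{q,p}f(x)=\varepsilon^{-3/4}e^{ip\cdot(x-q/2)/\varepsilon}f\Big(\frac{x-q}{\sqrt\varepsilon}\Big),
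$$
and the envelope equation is
$$
i\partial_tu+\tfrac12\Delta u=\tfrac12(Q(t)y\cdot y)u+F(u),\qquad Q(t)=\nabla^2V(q(t)). \tag{4}
$$

Given $u_-$, let $\psi_-^\varepsilon=T_{q^-,p^-}u_-$. Call a solution $\psi\in C(\mathbb R;H^1)$ of (1) *incoming* if $U(-\varepsilon t)\psi(t)\to\psi^\varepsilon_-$ in $H^1$ as $t\to-\infty$. By definition, $S^\varepsilon\psi_-^\varepsilon$ is the limit of $U(-\varepsilon t)\psi(t)$ as $t\to+\infty$.

### Previous results

Linear scattering of coherent states is treated by Hagedorn and Joye [HJ], following earlier work of Hagedorn. The nonlinear envelope approximation is due to Carles and Fermanian Kammerer [CF]; see also Hari [Ha]. These nonlinear results hold for times at most logarithmic in $1/\varepsilon$.

The global result is the main theorem of Carles [C, Theorem 1.6]. Suppose that $\mu>2$, that $u_-\in\Sigma^7$, and that the attractive part $(\partial_rV)_+$ is bounded by a small multiple of $(1+|x|)^{-\mu-1}$. Then
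$$
\big\|S^\varepsilon\psi_-^\varepsilon-e^{i\delta^+/\varepsilon}T_{q^+,p^+}u_+\big\|\le C\sqrt\varepsilon, \tag{5}
$$
where $u_-\mapsto u_+$ is the scattering map of (4).

I know of no proof other than the original one. It rests on a global $L^1\to L^\infty$ estimate, uniform in $\varepsilon$, for the propagator with potential. For this estimate, [C, §5.2] refers to a reworking of Goldberg's proof [G]. The proof also uses non-admissible Strichartz estimates, a perturbation argument at the $\dot H^{1/2}$ level, and adapted vector fields that propagate seven moments of $u$.

### Results

**Theorem 1.** *Assume (2) with $\mu>1$, assume (3), and let $u_-\in\Sigma^3$.*

*(a) Equation (4) has a unique solution $u\in C(\mathbb R;\Sigma^1)$ with $U(-t)u(t)\to u_-$ in $\Sigma^1$ as $t\to-\infty$. As $t\to+\infty$, $U(-t)u(t)$ converges in $\Sigma^3$ to some $u_+$.*

*(b) There is $C$, independent of $\varepsilon\in(0,1]$, such that every incoming solution satisfies*
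$$
\sup_{t\in\mathbb R}\big\|\psi(t)-e^{i\delta(t)/\varepsilon}T_{q(t),p(t)}u(t)\big\|\le C\sqrt\varepsilon, \tag{6}
$$
$$
\limsup_{t\to+\infty}\big\|U(-\varepsilon t)\psi(t)-e^{i\delta^+/\varepsilon}T_{q^+,p^+}u_+\big\|\le C\sqrt\varepsilon. \tag{7}
$$
*In particular, (5) holds whenever the limit defining $S^\varepsilon\psi_-^\varepsilon$ exists, strongly or weakly.*

This contains Carles's theorem. So that not even the existence of $S^\varepsilon\psi_-^\varepsilon$ is borrowed from [C], we also prove the following fixed-$\varepsilon$ statement by standard methods. It is not used in the proof of Theorem 1.

**Proposition 2.** *Fix $\varepsilon$, under the hypotheses of Theorem 1.*

*(i) An incoming solution exists. For any such solution, $U(-\varepsilon t)\psi(t)$ converges weakly in $H^1$ as $t\to+\infty$.*

*(ii) Let $\mu>2$. There is $M=M(\mu)>0$ such that, if $\varepsilon^{-2}\partial_rV\le M(1+|x|)^{-\mu-1}$, the incoming solution is unique and the convergence is strong in $H^1$.*

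The factor $\varepsilon^{-2}$ needs a comment. In [C, §§2–3] the scattering operator is constructed for $\varepsilon=1$, and reduction to that case replaces $V$ by $V/\varepsilon^2$. Thus (ii) is the condition under which that construction applies. For other potentials there may be bound states, and I claim neither uniqueness nor strong convergence. Theorem 1 has no condition on $\partial_rV$, so it gives (5) however the smallness hypothesis of [C] is read.

### Method and tools

The main new step is Lemma 3. Energy conservation turns an $L^2$ error of size $h=\sqrt\varepsilon$ into a bounded $H^1$ error. On time intervals of length $h$, a phase factor then removes the potential, so the free Strichartz inequality applies. The loss from summing over these intervals is affordable because the term to be estimated is cubic in the error. The rest of the proof is a lens transform and a cutoff.

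Several ingredients are borrowed:

- Summing short-time Strichartz estimates follows Burq, Gérard and Tzvetkov [BGT].
- Subtracting a multiple of the mass from the energy is familiar from soliton stability [W].
- Compactifying time by the lens transform is explained in [T]. Carles and Drumond Silva [CD] use a lens transform for isotropic $Q$, and they use a pseudo-energy like the one in Section 3.
- The $W^{1,4}$ argument in Section 3 goes back, as I recall, to [BCF].

Besides the Sobolev, Moser and Gronwall inequalities, Theorem 1 uses three textbook facts (see [Caz] for the first two).

1. $\|U(t)f\|_{L^4(\mathbb R;L^3)}\le C\|f\|$.
2. Let $P$ be real, smooth and bounded with all its derivatives. The equation
$$
i\partial_t\Psi=H\Psi+F(\Psi),\qquad H=-\tfrac12\Delta+P, \tag{8}
$$
is globally well posed in $H^1$ and preserves $H^2$ regularity. Solutions are unique in $L^\infty_{\rm loc}H^1$ and belong to $C(\mathbb R;H^1)\cap L^{8/3}_{\rm loc}W^{1,4}$. They conserve $\|\Psi\|$ and $\mathcal E(\Psi)=(H\Psi,\Psi)+\frac12\|\Psi\|_4^4$.
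3. Let $\mathcal H=\frac12(|z|^2-\Delta)$. Then $\Sigma^k=D(\mathcal H^{k/2})$, with norm equivalent to $\sum_{|\alpha|+|\beta|\le k}\|z^\alpha\partial^\beta f\|$. In particular, $e^{is\mathcal H}$ is a bounded, strongly continuous group on $\Sigma^k$.

## 2. The stability lemma

Let $\Psi\in C(\mathbb R;H^1)$ solve (8). For $\Phi\in C(\mathbb R;H^2)\cap C^1(\mathbb R;L^2)$, put
$$
R=H\Phi+F(\Phi)-i\partial_t\Phi,\qquad w=\Psi-\Phi .
$$
Then $i\partial_tw=Hw+F(\Psi)-F(\Phi)+R$. Write
$$
F(\Psi)-F(\Phi)=|\Psi|^2w+(|\Psi|^2-|\Phi|^2)\Phi .
$$
The first term drops out of the $L^2$ identity, and $\big||\Psi|^2-|\Phi|^2\big|\le2|\Phi||w|+|w|^2$. Therefore
$$
\frac{d}{dt}\|w\|^2\le4\|\Phi\|_\infty^2\|w\|^2+2\|\Phi\|_\infty\|w\|_3^3+2\|R\|\,\|w\|. \tag{9}
$$
The energy difference $D=\mathcal E(\Psi)-\mathcal E(\Phi)$ equals
$$
D=\tfrac12\|\nabla w\|^2+(Pw,w)+2\operatorname{Re}(H\Phi,w)+\tfrac12\|\Psi\|_4^4-\tfrac12\|\Phi\|_4^4. \tag{10}
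$$
Since $\mathcal E(\Psi)$ is constant and $\frac d{dt}\mathcal E(\Phi)=2\operatorname{Re}(H\Phi+F(\Phi),iR)$,
$$
|D'|\le2\|H\Phi+F(\Phi)\|\,\|R\|. \tag{11}
$$

**Lemma 3.** *Let $0<h\le1\le B$, and suppose that $|\partial^\alpha P|\le Bh^{|\alpha|-2}$ for $|\alpha|\le2$. Suppose that for all $t$,*
$$
\|\Phi(t)\|\le B,\qquad\|\Phi(t)\|_\infty\le B\langle t\rangle^{-3/2},\qquad\|H\Phi(t)\|\le B/h,
$$
*and that*
$$
\int_{\mathbb R}\|R\|\,dt\le Bh,\qquad\limsup_{t\to-\infty}\big(\|w\|+h\|\nabla w\|\big)\le Bh.
$$
*Then $\sup_t\|w(t)\|\le Ch$, where $C$ depends only on $B$.*

*Proof.* All constants $C$, $C_0$ below depend only on $B$. By interpolation, $\|\Phi\|_r\le B$ for $2\le r\le\infty$.

*Step 1: the energy controls the gradient.* By the hypotheses and Sobolev's inequality, each term of (10) is at most $C$ for very negative $t$. By (11), $\int|D'|\le Ch^{-1}h=C$. Hence $D\le C$ on $\mathbb R$. Dropping the positive term $\frac12\|\Psi\|_4^4$ in (10) gives
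$$
\|\nabla w(t)\|\le C\big(1+\|w(t)\|/h\big),\qquad t\in\mathbb R. \tag{12}
$$

*Step 2: intervals of length $h$.* Let $K\ge2B$ and suppose that
$$
\|w(t)\|\le Kh\quad\text{for all }t\le t_1. \tag{13}
$$
This holds if $t_1$ is sufficiently negative. By (12), $\|\nabla w\|\le CK$ for $t\le t_1$. Consequently
$$
\|F(\Psi)-F(\Phi)\|\le\|\Psi\|_6^3+\|\Phi\|_6^3\le CK^3.
$$

On an interval $I=[t_0,t_0+h]\subset(-\infty,t_1]$, put $\tau=t-t_0$ and $\tilde w=e^{i\tau P}w$. Then
$$
(i\partial_t+\tfrac12\Delta)\tilde w=e^{i\tau P}\Big[i\tau\nabla P\cdot\nabla w+\tfrac12\big(i\tau\Delta P-\tau^2|\nabla P|^2\big)w+F(\Psi)-F(\Phi)+R\Big].
$$
Both $|\tau\nabla P|$ and $|\tau\Delta P|$ are at most $C$, so the right side has norm at most $CK^3h$ in $L^1(I;L^2)$. Also $\|\tilde w(t_0)\|\le Kh$ and $|\tilde w|=|w|$. Duhamel's formula and fact 1 give $\|w\|_{L^4(I;L^3)}\le CK^3h$. By Hölder's inequality in time,
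$$
\int_I\|w\|_3^3\,dt\le CK^9h^{13/4}.
$$
Tile $(-\infty,t_1]$ by such intervals. Since $\sum_I\sup_I\langle t\rangle^{-3/2}\le C/h$,
$$
\int_{-\infty}^{t_1}\|\Phi\|_\infty\|w\|_3^3\,dt\le CK^9h^{9/4}. \tag{14}
$$

*Step 3: closing the estimate.* Insert (13) and (14) into (9). As $\int\|\Phi\|_\infty^2\,dt\le C$, Gronwall's inequality gives
$$
\|w(t)\|^2\le C_0\big(K+K^9h^{1/4}\big)h^2,\qquad t\le t_1.
$$
Take $K=\max(2B,4C_0)$. If $h\le K^{-32}$, the right side is at most $K^2h^2/2$. By continuity, (13) then holds for every $t_1$. If $h>K^{-32}$, mass conservation gives $\|w\|\le3B\le3BK^{32}h$. ∎

## 3. The envelope: proof of Theorem 1(a)

We use one change of variables twice. Let $A(t)$ be a real invertible matrix such that $\Gamma=\dot AA^{-1}$ is symmetric, and define
$$
L_Af(y)=|\det A|^{-1/2}e^{i\Gamma y\cdot y/2}f(z),\qquad z=A^{-1}y.
$$
Then $F(L_Af)=|\det A|^{-1}L_AF(f)$. Direct differentiation, using $\dot\Gamma+\Gamma^2=\ddot AA^{-1}$, gives
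$$
(i\partial_t+\tfrac12\Delta)L_Af=L_A\Big(i\partial_t+\tfrac12\nabla\cdot(A^{\mathsf T}A)^{-1}\nabla-\tfrac12\ddot Az\cdot Az\Big)f. \tag{15}
$$

**Compactifying time.** Write $L_t$ for $L_A$ with $A=\langle t\rangle\,\mathrm{Id}$. Put $s=\arctan t$ and $u(t)=L_tg(s)$. By (15),
$$
\begin{aligned}
&i\partial_tu+\tfrac12\Delta u-\tfrac12(Qy\cdot y)u-F(u)\\
&\qquad=\langle t\rangle^{-2}L_t\Big[i\partial_sg+\tfrac12\Delta g-\tfrac12(\Omega z\cdot z)g-(\cos s)F(g)\Big],
\end{aligned} \tag{16}
$$
where $\Omega(s)=\mathrm{Id}+\langle t\rangle^4Q(t)$. This matrix is integrable on $J=[-\frac\pi2,\frac\pi2]$, because $ds=\langle t\rangle^{-2}dt$ and $|Q|\le C\langle t\rangle^{-\mu-2}$.

The same formula without $Q$ and $F$ shows that
$$
L_t=U(t)e^{is\mathcal H}. \tag{17}
$$
Thus $U(-t)u(t)=e^{is\mathcal H}g(s)$. It suffices to find a solution $g\in C(J;\Sigma^3)$ of
$$
i\partial_sg+\tfrac12\Delta g=\tfrac12(\Omega z\cdot z)g+(\cos s)F(g),\qquad g(-\tfrac\pi2)=e^{i\pi\mathcal H/2}u_-, \tag{18}
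$$
and to prove uniqueness in $C([-\frac\pi2,\frac\pi2);\Sigma^1)$. Then $u_+=e^{i\pi\mathcal H/2}g(\frac\pi2)$.

**Local existence.** Split $J$ into finitely many intervals $[s_0,s_1]$ with $(s_1-s_0)\|\Omega\|_{L^1(J)}\le\frac13$. On each of them, solve
$$
\ddot A+\Omega A=0,\qquad A(s_0)=\mathrm{Id},\quad\dot A(s_0)=0.
$$
The integral form of this equation gives $A\in C^1([s_0,s_1])$ and $|A-\mathrm{Id}|\le\frac12$. The Wronskian $A^{\mathsf T}\dot A-\dot A^{\mathsf T}A$ vanishes, so $\dot AA^{-1}$ is symmetric. The operators $L_A^{\pm1}$ are bounded and strongly continuous on each $\Sigma^k$. With $g=L_Af$, equation (18) becomes
$$
i\partial_sf+\tfrac12\nabla\cdot(A^{\mathsf T}A)^{-1}\nabla f=\frac{\cos s}{|\det A|}F(f).
$$

The linear propagator of this equation, from time $\sigma$ to time $s$, is a unitary Fourier multiplier, bounded on $\Sigma^k$. Since $(A^{\mathsf T}A)^{-1}\ge\frac49$, its Gaussian kernel is bounded by $C|s-\sigma|^{-3/2}$. By interpolation, it maps $L^{4/3}$ to $L^4$ with norm at most $C|s-\sigma|^{-3/4}$.

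The map $F$ is locally Lipschitz on $\Sigma^3$, and $\|F(f)\|_{\Sigma^3}\le C\|f\|_\infty^2\|f\|_{\Sigma^3}$. Picard iteration therefore gives a local $\Sigma^3$ solution, which continues as long as $\|f\|_\infty$ stays bounded.

**Continuation.** Let $N(s)=\|\nabla g\|^2+\|zg\|^2+(\cos s)\|g\|_4^4$. From (18),
$$
N'=2\operatorname{Im}\int\bar g\,(\mathrm{Id}-\Omega)z\cdot\nabla g-(\sin s)\|g\|_4^4\le\big(|\mathrm{Id}-\Omega|+\max(0,-\tan s)\big)N.
$$
The coefficient is integrable outside any neighbourhood of $-\frac\pi2$, and the local solution already covers such a neighbourhood. So $g$ is bounded in $\Sigma^1$ throughout its lifespan, and $f$ is bounded in $L^4$. Duhamel's formula gives
$$
\|f(s)\|_{W^{1,4}}\le C\|f(s_0)\|_{H^2}+C\int_{s_0}^s(s-\sigma)^{-3/4}\|f(\sigma)\|_4^2\,\|f(\sigma)\|_{W^{1,4}}\,d\sigma.
$$
By Gronwall's inequality for integrable kernels, $f$ is bounded in $W^{1,4}\subset L^\infty$. The solution therefore extends across each interval, and so to all of $J$.

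**Uniqueness.** Two $\Sigma^1$ solutions with the same value at $s_0$ satisfy
$$
\|(f-\tilde f)(s)\|_4\le C\int_{s_0}^s(s-\sigma)^{-3/4}\|(f-\tilde f)(\sigma)\|_4\,d\sigma,
$$
so they coincide. ∎

## 4. Proof of Theorem 1(b)

Let $h=\sqrt\varepsilon$. Constants in this section are independent of $h$ and $t$.

**Cutting off the envelope.** Choose a real $\chi\in C_c^\infty(\{|z|<\kappa\})$ with $\chi(0)=1$. Put $\chi_h(z)=\chi(hz)$ and
$$
v(t)=L_t\big(\chi_hg(s)\big)=\chi\big(hy/\langle t\rangle\big)\,u(t).
$$
We have $|1-\chi_h|\le Ch|z|$ and $|\nabla\chi_h|+|\Delta\chi_h|\le Ch$. Moreover $\chi_hg$ is bounded in $\Sigma^3$, and $\|g-\chi_hg\|_{\Sigma^1}\le Ch$. By (17) and the definition of $L_t$,
$$
\begin{gathered}
\|u-v\|_{H^1}\le Ch,\qquad\|v\|_{H^2}\le C,\qquad\|v\|_\infty\le C\langle t\rangle^{-3/2},\\
\||y|^jv\|\le C\langle t\rangle^j\quad(0\le j\le3).
\end{gathered} \tag{19}
$$
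By (16) and (18), the residual $\eta=i\partial_tv+\frac12\Delta v-\frac12(Qy\cdot y)v-F(v)$ equals
$$
\eta=\langle t\rangle^{-2}L_t\Big[\nabla\chi_h\cdot\nabla g+\tfrac12(\Delta\chi_h)g+(\cos s)(\chi_h-\chi_h^3)F(g)\Big].
$$
Hence $\|\eta\|\le Ch\langle t\rangle^{-2}$.

**Rescaling.** Let $E=\frac12|p|^2+V(q)$ be the conserved classical energy. The function $\Psi(t,X)=h^{3/2}e^{iEt/\varepsilon}\psi(t,hX)$ solves (8) with
$$
P(X)=h^{-2}\big(V(hX)-E\big).
$$
This potential satisfies the hypothesis of Lemma 3. The same unitary rescaling sends $\varphi=e^{i\delta/\varepsilon}T_{q,p}u$ to $Gu$, where
$$
Gf(X)=e^{i\theta}f(y),\qquad y=X-\frac qh,\qquad\theta=\frac{Et+\delta-\frac12p\cdot q}{h^2}+\frac{p\cdot X}h .
$$
Hamilton's equations give $\partial_t\theta=-h^{-1}\nabla V(q)\cdot y$. For $\Phi=Gv$ we obtain
$$
\begin{aligned}
H\Phi&=G\Big[-\tfrac12\Delta v-\tfrac ih\,p\cdot\nabla v+h^{-2}\big(V(q+hy)-V(q)\big)v\Big],\\
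i\partial_t\Phi&=G\Big[i\partial_tv-\tfrac ih\,p\cdot\nabla v+h^{-1}\big(\nabla V(q)\cdot y\big)v\Big].
\end{aligned}
$$
Subtracting $E$ from the potential has cancelled the term of size $h^{-2}$ in $H\Phi$. The two formulas give $R=G(\rho v-\eta)$, where
$$
\rho=h^{-2}\big(V(q+hy)-V(q)-h\nabla V(q)\cdot y\big)-\tfrac12Qy\cdot y .
$$

On the support of $v$ we have $h|y|\le\kappa\langle t\rangle$, so $\langle x\rangle\ge\kappa\langle t\rangle$ on the segment from $q$ to $q+hy$. By Taylor's formula and (2),
$$
|V(q+hy)-V(q)|\le Ch|y|\langle t\rangle^{-\mu-1},\qquad|\rho|\le Ch|y|^3\langle t\rangle^{-\mu-3}
$$
on that support. With (19), this yields
$$
\|H\Phi\|\le C/h,\qquad\|R\|\le Ch\big(\langle t\rangle^{-\mu}+\langle t\rangle^{-2}\big). \tag{20}
$$

**Matching at infinity.** Galilean invariance gives $U(-\varepsilon t)T_{q,p}=T_{q-tp,p}U(-t)$. For fixed $\varepsilon$, the map $(q,p,f)\mapsto T_{q,p}f$ is continuous from $\mathbb R^6\times H^1$ to $H^1$. By part (a),
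$$
U(-\varepsilon t)\varphi(t)=e^{i\delta/\varepsilon}T_{q-tp,p}U(-t)u(t)\longrightarrow
\begin{cases}\psi_-^\varepsilon,&t\to-\infty,\\ e^{i\delta^+/\varepsilon}T_{q^+,p^+}u_+,&t\to+\infty,\end{cases} \tag{21}
$$
in $H^1$. Since $\psi$ is incoming, $\|\Psi-Gu\|_{H^1}\to0$ as $t\to-\infty$. Also, for all $t$,
$$
\|Gu-\Phi\|+h\|\nabla(Gu-\Phi)\|\le C\|u-v\|_{H^1}\le Ch. \tag{22}
$$

Together with (19) and (20), this verifies every hypothesis of Lemma 3, with $B$ independent of $h$. Hence $\sup_t\|\Psi-\Phi\|\le Ch$, and (22) gives (6). Estimate (7) follows from (6) and (21). Finally, (5) follows from (7) by weak lower semicontinuity of the norm. ∎

## 5. Fixed $\varepsilon$: proof of Proposition 2

Now write $\psi(t,x)=\varepsilon^{-1/4}\Psi(\varepsilon t,x)$. This turns (1) into (8) with $P=V/\varepsilon^2$ and incoming state $\Psi_-=\varepsilon^{1/4}\psi_-^\varepsilon\in\Sigma^3$. Constants may depend on $\varepsilon$. By the conservation laws, each solution is bounded in $H^1$ in terms of the $H^1$ norm of its data.

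### Part (i)

Since $\mu>1$, we have $P\in L^m$ for some $m\in[2,3)$. For $f\in\Sigma^2\subset L^1\cap H^2$, free dispersion and Hölder's inequality give
$$
\|U(t)f\|_\infty\le C\langle t\rangle^{-3/2},\qquad\|PU(t)f\|\le C\langle t\rangle^{-3/m}. \tag{23}
$$
Both bounds are integrable in time.

Take $\Phi=U(t)\Psi_-$, so that $R=P\Phi+F(\Phi)\in L^1(\mathbb R;L^2)$. Let $\Psi_n$ solve (8) with $\Psi_n(-n)=\Phi(-n)$. These solutions are uniformly bounded in $H^1$, so the right sides of (9) and (11) are bounded by one integrable function. Integrate from $-n$, and use (10) and $\|\Phi(t)\|_4\to0$. This gives
$$
\|\Psi_n(t)-\Phi(t)\|_{H^1}\le\omega(t)\qquad(t\ge-n),
$$
where $\omega$ is independent of $n$ and tends to $0$ at $-\infty$.

As $\partial_t\Psi_n$ is bounded in $H^{-1}$, a subsequence converges weakly in $H^1$ at every time. By Rellich's theorem the limit solves (8), and by fact 2 it lies in $C(\mathbb R;H^1)$. It inherits the last bound, so it is incoming.

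For any solution $\Psi$ and any $f\in\Sigma^2$,
$$
\Big|\frac d{dt}(U(-t)\Psi,f)\Big|\le\|\Psi\|\,\|PU(t)f\|+\|\Psi\|_3^3\,\|U(t)f\|_\infty .
$$
This is integrable by (23). Since $U(-t)\Psi(t)$ is bounded in $H^1$, it converges weakly.

### Part (ii)

We follow the usual Morawetz route [BRV, CKSTT]; compare [Ho].

**Space-time bounds.** Suppose $i\partial_tf+\frac12\Delta f=Yf$ on $\mathbb R^n$ with $Y$ real. For a smooth convex weight $a$ with bounded derivatives, the virial identity gives
$$
\frac d{dt}\operatorname{Im}\int\bar f\,\nabla a\cdot\nabla f\ge-\int\Big(\tfrac14\Delta^2a+\nabla a\cdot\nabla Y\Big)|f|^2. \tag{24}
$$
We use its time-integrated form, which extends from $H^2$ to $H^1$ solutions of (8) by approximation.

On $\mathbb R^3$, the weight $a_\lambda=(\lambda^2+|x|^2)^{1/2}$ satisfies $|\nabla a_\lambda|\le1$ and $-\Delta^2a_\lambda=15\lambda^4a_\lambda^{-7}$. Take $f=\Psi$ and $Y=P+|\Psi|^2$. The nonlinear term contributes $\frac12\int\Delta a_\lambda|\Psi|^4\ge0$. So on any bounded time interval,
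$$
\tfrac{15}4\iint\lambda^4a_\lambda^{-7}|\Psi|^2\le C_\Psi+MZ,\qquad Z:=\iint(1+|x|)^{-\mu-1}|\Psi|^2,
$$
where $C_\Psi=2\sup_t\|\Psi\|\|\nabla\Psi\|$.

Multiply by $\lambda^{1-\mu}$, which is integrable on $[1,\infty)$, and integrate over that range. Keeping only $1+|x|\le\lambda\le2(1+|x|)$ on the left gives $Z\le C_\mu(C_\Psi+MZ)$. Choose $M<\min(1/C_\mu,1/8)$. Then $Z$ is finite over all of $\mathbb R$.

Next apply (24) on $\mathbb R^6$ to $f=\Psi(x)\Psi(x')$ with weight $a_\lambda(x-x')$. The nonlinear terms are again nonnegative, and the potential terms integrate to at most $C\|\Psi\|^2Z$ in absolute value. As $\lambda\to0$, the kernel $\lambda^4a_\lambda^{-7}$ is a constant multiple of an approximate identity. Fatou's lemma gives $\Psi\in L^4(\mathbb R;L^4)$. With the $H^1$ bound, $\Psi\in L^8(\mathbb R;L^4)$.

**The linear group.** Goldberg's theorem [G, Theorem 1 and the remark after it] says the following. Suppose $|P|\le C\langle x\rangle^{-\mu}$ with $\mu>2$, and zero is neither an eigenvalue nor a resonance of $H$. Then, on the orthogonal complement of the eigenfunctions, $\|e^{-itH}\|_{L^1\to L^\infty}\le C|t|^{-3/2}$.

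The bound on $Z$ also holds for the linear equation, so $H$ has no eigenvalues. A resonance would give a nonzero solution of $Hf=0$ with $\langle x\rangle^{-1}f\in L^2$. Integrating $\partial_rP$ from infinity gives $P\ge-M|x|^{-2}$. With standard cutoffs $\zeta_n=\zeta(\cdot/n)$, Hardy's inequality then yields
$$
(\tfrac18-M)\big\|\zeta_nf/|x|\big\|^2\le(H\zeta_nf,\zeta_nf)=\tfrac12\|f\nabla\zeta_n\|^2\to0,
$$
so $f=0$. Goldberg's theorem thus applies. By [KT], $e^{-itH}$ satisfies the global homogeneous and inhomogeneous Strichartz estimates for the pairs $(\frac83,4)$ and $(2,6)$, as does $U(t)$.

**Conclusion.** Split $\mathbb R$ into finitely many intervals on which $\|\Psi\|_{L^8L^4}$ is small, and use
$$
\|\nabla^jF(\Psi)\|_{L^{8/5}L^{4/3}}\le C\|\Psi\|_{L^8L^4}^2\|\nabla^j\Psi\|_{L^{8/3}L^4},\qquad j=0,1.
$$
The Strichartz estimates give $\Psi\in L^{8/3}L^4\cap L^2L^6$ globally. They then give the same for $\nabla\Psi$, whose equation has the extra source $\Psi\nabla P\in L^2L^{6/5}$. Hence $P\Psi\in L^2W^{1,6/5}$ and $F(\Psi)\in L^{8/5}W^{1,4/3}$. By the dual Strichartz estimates for $U$, the family $U(-t)\Psi(t)$ is Cauchy in $H^1$ as $t\to+\infty$.

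Finally, let $\Psi$ and $\tilde\Psi$ both be incoming. Choose $t_1$ so that both are small in $L^8((-\infty,t_1];L^4)$. The same estimates give
$$
\|\Psi-\tilde\Psi\|_{L^{8/3}([t,t_1];L^4)}\le C\|\Psi(t)-\tilde\Psi(t)\|\to0\qquad(t\to-\infty).
$$
So the two solutions agree up to time $t_1$, and hence for all time. ∎
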